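\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{observation}[thm]{Observation}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ex}{\mathrm{Ex}}

\begin{document}

\title[Diffusivity of noncooperative lattice gases]{Short proofs of diffusivity for noncooperative kinetically constrained lattice gases}
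\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapira proved that every noncooperative kinetically constrained lattice gas has a diffusive relaxation time and positive diffusion and self-diffusion coefficients. We give short proofs of these results, with better dependence on the density. Both coefficients are bounded by averaging over a single step of a mobile cluster, without any auxiliary dynamics.
\end{abstract}

\maketitle

\section{Introduction}

In a kinetically constrained lattice gas, a particle may jump to an empty neighboring site only if there are enough other vacancies around it. Such models come from the physics of glasses \cite{KA,RS}. Their equilibrium is a product measure, but their dynamics becomes very slow when the density $q$ of vacancies is small.

A model is \emph{noncooperative} if it has a \emph{mobile cluster}: a finite group of vacancies that can travel through any environment and exchange the sites next to it. One expects such a model to behave at large scales like simple exclusion, slowed down by a power of $q$. For particular constraints this was established by Bertini and Toninelli \cite{BT}, by Gon\c{c}alves, Landim and Toninelli \cite{GLT}, and by Nagahata \cite{Nag}. The general theory is due to Shapira \cite{S}, and consists of four theorems. We reprove all four. The table shows the bounds up to constants, for a mobile cluster of $N$ sites and a box of side $L$.

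\begin{center}
\smallskip
\begin{tabular}{lccl}
 & Proof in \cite{S} & Here & \\ \hline
Relaxation time, with reservoir & $q^{-N-1}L^2$ & $q^{-N}L^2$ & Theorem \ref{thm:reservoir}\\
Relaxation time, closed interval & $q^{-C}L^2$ & $q^{-N}L^2$ & Theorem \ref{thm:closed}\\
Diffusion coefficient & $q^{2N}$ & $q^{N-1}$ & Theorem \ref{thm:D}\\
Self-diffusion coefficient, $d\ge2$ & $q^{N+1}$ & $q^{N}$ & Theorem \ref{thm:Ds}
\end{tabular}
\smallskip
\end{center}

The first, third and fourth results hold for all noncooperative models. The second needs a hypothesis on the ergodic component, as it does in \cite{S}. Our hypothesis includes the connectedness of this component, which \cite{S} states as a fact. Connectedness is necessary for the conclusion, and it can fail (Remark \ref{rem:wall}).

The main simplification concerns the two coefficients. Each is an infimum over local functions $f$. In \cite{S}, each is bounded by designing a solvable auxiliary process, computing its coefficient, simulating its transitions with the true dynamics, and proving a comparison lemma. For the tracer, the variational formula must also be extended to cover the auxiliary process. We replace all of this by one observation. When a cluster of $N$ vacancies advances by a unit vector $e$, the other sites are displaced by $-Ne$ in total. On average $f$ cannot compensate for this displacement, because the situations before and after the step are translates of each other. The Cauchy--Schwarz inequality then gives the lower bound.

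This argument can be read as the choice of a test flow. Its closest relative is Shapira's recent Thomson principle for the diffusion coefficient \cite{S-Thomson}. That principle is applied, with flows built from legal paths among others, to the Bertini--Toninelli model in \cite{S-Thomson} and to one-sided models on $\Z$ in \cite{S-Univ}. We do not need the duality theorem. Letting a tracer travel together with vacancies is an older idea \cite{Spohn90,Spohn,BT}. Here the tracer is only pushed aside by a passing cluster, and we never determine where it goes.

For the relaxation times we keep the familiar comparisons, with independent spin flips \cite{BT,S} and with exclusion on the complete graph \cite{GLT,S}, and we shorten the way to them. With a reservoir, we regard the box as part of $\Z^d$ and condition on a cluster lying outside it. No estimate of energy barriers or loss of information is then needed. In a closed interval, \cite{S} first creates of order $L$ clusters by a coarse graining and random permutations of blocks. We create just one, at a prescribed place, out of $N$ vacancies chosen at random.

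\subsection{Structure of the paper}

Section \ref{sec:model} defines the models. Section \ref{sec:moves} recalls mobile clusters and proves the two lemmas on moves that we need. Sections \ref{sec:reservoir}--\ref{sec:self} contain one theorem each, and are independent of one another. We use no result of \cite{S}. The only outside inputs are the Efron--Stein inequality and the spectral gap of the Bernoulli--Laplace model. As in \cite{S}, the two coefficients are given by their variational formulas.

\section{The model}\label{sec:model}

\subsection{Notation}

Write $[n]=\{1,\dots,n\}$. A configuration is an element $\eta$ of $\{0,1\}^{\Z^d}$, or of $\{0,1\}^\Lambda$ for $\Lambda=[L]^d$. The site $x$ is \emph{empty} if $\eta(x)=0$, and $E_S$ is the event that all sites of $S$ are empty.

A permutation $\sigma$ of the sites acts by $(\sigma\eta)(\sigma x)=\eta(x)$, and we set $\nabla_\sigma f(\eta)=f(\sigma\eta)-f(\eta)$. A nearest neighbor edge $b=\{x,y\}$ is identified with the transposition $(x,y)$. The translation by $x$ is $\tau_x$, and $\tau_xf(\eta)=f(\tau_{-x}\eta)$. Unit vectors are the vectors $\pm e_1,\dots,\pm e_d$.

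The letter $C$ denotes positive constants that depend only on the model and on the chosen mobile clusters.

\subsection{Kinetically constrained lattice gases}

The generator is $\sum_b c_b\nabla_b$, summed over edges. We make the assumptions of \cite{S} on the rates:
\begin{enumerate}
\item $c_b$ takes values in $\{0\}\cup[1,c_{\max}]$, and is translation covariant.
\item $c_b$ depends only on sites within distance $R$ of $b$, and not on the two endpoints of $b$.
\item Emptying a site never decreases $c_b$.
\item $c_b$ vanishes on the full configuration, but not identically.
\end{enumerate}
The exchange across $b$ is \emph{allowed} when $c_b\ge1$. By (2) and (4), an isolated vacancy cannot move. In a box, \emph{empty} or \emph{occupied boundary conditions} mean that the rates are evaluated with all outside sites empty or occupied.

Except in Section \ref{sec:closed}, $\mu$ is the product measure under which each site is empty with probability $q\in(0,1)$.

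\begin{example}\label{ex:BT}
In the Bertini--Toninelli model \cite{BT}, the edge $\{x,x+e_\alpha\}$ has rate $1$ if $x-e_\alpha$ or $x+2e_\alpha$ is empty, and rate $0$ otherwise. Two adjacent vacancies can always slide along the line that contains them.
\end{example}

\section{Multistep moves}\label{sec:moves}

We need only the moves that \cite{S} calls deterministic.

\begin{defn}
A \emph{move} is a sequence of edges $M=(b_1,\dots,b_T)$. Put $\sigma_t=b_t\cdots b_1$, and call $\sigma_M=\sigma_T$ the permutation of $M$. The move is \emph{legal for} a finite set $S$ if $c_{b_t}(\sigma_{t-1}\eta)\ge1$ for all $t$ and all $\eta\in E_S$. It is \emph{reduced} if, in addition, each $b_t$ has exactly one endpoint in $\sigma_{t-1}(S)$.
\end{defn}

\begin{observation}[Conjugation]\label{obs:conj}
If $M$ is legal for $S$, then $M$ run backwards is legal for $\sigma_M(S)$, since $c_b(b\eta)=c_b(\eta)$. Suppose that $y,z\notin S$, and that $M'$ is legal for $\sigma_M(S)$ with permutation $(\sigma_My,\sigma_Mz)$. Then $M$, followed by $M'$ and by $M$ backwards, is legal for $S$ and has permutation $(y,z)$.
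\end{observation}

\begin{observation}[Reduction]\label{obs:red}
By monotonicity, it suffices to check legality on the configuration whose vacancies are exactly $S$. Run a legal move from this configuration and delete the steps that change nothing. The result is a reduced move with the same final set $\sigma_M(S)$.
\end{observation}

\begin{defn}[\cite{S}]\label{def:mobile}
A finite set $\MC\subset\Z^d$ is a \emph{mobile cluster} if there is a cube $Q=[-l,l]^d$ such that, for every unit vector $e$, the following two moves exist and are legal for $\MC$:
\begin{enumerate}
\item a \emph{translation move} $\Tr_e$ inside $Q$, whose permutation sends each $y\in\MC$ to $y+e$;
\item an \emph{exchange move} $\Ex_e$ inside $Q\cup\{(l+1)e\}$, whose permutation is $(le,(l+1)e)$.
\end{enumerate}
A model with a mobile cluster is \emph{noncooperative}.
\end{defn}

Necessarily $\MC\subset(-l,l)^d$, and $N=|\MC|\ge2$ by assumption (4). \emph{From now on the translation moves are replaced by their reductions.} The permutation $\sigma_e$ of $\Tr_e$ then fixes every site outside $Q$, and satisfies $\sigma_e(\MC)=\MC+e$ as sets. Shifting a move by $x$ gives the corresponding move for $x+\MC$.

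Our first lemma is the usual canonical path inequality.

\begin{lem}\label{lem:path}
If $M=(b_1,\dots,b_T)$ is legal for $S$ and $f$ is local, then
\[
\mu\big[\One_{E_S}(\nabla_{\sigma_M}f)^2\big]\le T\sum_{t=1}^T\mu\big[c_{b_t}(\nabla_{b_t}f)^2\big].
\]
This also holds for a move inside $\Lambda$ when $\mu$ is uniform on a subset of $\{0,1\}^\Lambda$ that no allowed exchange leaves.
\end{lem}

\begin{proof}
For $\eta\in E_S$, telescoping and Cauchy--Schwarz bound $(\nabla_{\sigma_M}f(\eta))^2$ by $T\sum_t\big(c_{b_t}(\nabla_{b_t}f)^2\big)(\sigma_{t-1}\eta)$. On $E_S$, the map $\eta\mapsto\sigma_{t-1}\eta$ is injective and preserves the measure.
\end{proof}

The second lemma lets the cluster carry the content of a site along a line. The construction is that of \cite{BT} and \cite[Section 4]{S}.

\begin{lem}\label{lem:long}
For $x\in\Z^d$, a unit vector $e$ and $n\ge1$, there is a move legal for $x+\MC$ with permutation $(x+le,\,x+(l+n)e)$. It uses each edge at most $C$ times, and stays inside $\{x+(l+n)e\}\cup\bigcup_{j=0}^{n-1}(x+je+Q)$.
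\end{lem}

\begin{proof}
Take $x=0$. The move $\Ex_e$ followed by $\Tr_e$ sends $\MC$ to $\MC+e$ and $le$ to $(l+1)e$, and fixes $je$ for $j>l+1$. Let $M$ consist of this move shifted successively by $0,e,\dots,(n-2)e$. Then $\sigma_M$ sends $\MC$ to $\MC+(n-1)e$ and $le$ to $(l+n-1)e$, and fixes $(l+n)e$. Apply Observation \ref{obs:conj}, with $M'$ the shift of $\Ex_e$ by $(n-1)e$.
\end{proof}

\section{Relaxation time on a finite box with a reservoir}\label{sec:reservoir}

Let $\Lambda=[L]^d$, with empty boundary conditions. The set $\partial\Lambda$ consists of the sites of $\Lambda$ with a neighbor outside $\Lambda$. Each $x\in\partial\Lambda$ is flipped at rate $c_x=q\eta(x)+(1-q)(1-\eta(x))$. Writing $\nabla_xf$ for the change of $f$ under this flip, the Dirichlet form is
\[
\cD_{\mathrm r}f=\sum_{b\subset\Lambda}\mu\big[c_b(\nabla_bf)^2\big]+\sum_{x\in\partial\Lambda}\mu\big[c_x(\nabla_xf)^2\big].
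\]

\begin{thm}\label{thm:reservoir}
If the model has a mobile cluster of size $N$, then for all $q$, $L$ and $f:\{0,1\}^\Lambda\to\R$,
\[
\var f\le Cq^{-N}L^2\,\cD_{\mathrm r}f .
\]
\end{thm}

\subsection{Proof}

Regard $f$ as a local function on $\{0,1\}^{\Z^d}$, and let $w_b=\mu[c_b(\nabla_bf)^2]$, computed with the rates of the infinite lattice. Then
\begin{equation}\label{eq:extend}
\sum_bw_b\le C\,\cD_{\mathrm r}f .
\end{equation}
Indeed, edges outside $\Lambda$ contribute nothing, and the rate of an edge inside $\Lambda$ can only increase when the outside is emptied. If $b=\{x,y\}$ with $x\in\Lambda$ and $y\notin\Lambda$, then given the configuration in $\Lambda$, the probability that $\eta(y)\ne\eta(x)$ is $c_x$. Hence $w_b\le c_{\max}\,\mu[c_x(\nabla_xf)^2]$.

For $z\in\Lambda$ let $\bar z=(0,z_2,\dots,z_d)\notin\Lambda$. Exchanging $z$ and $\bar z$ replaces $\eta(z)$ by an independent copy, so the Efron--Stein inequality \cite{ES} reads
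\begin{equation}\label{eq:ES}
\var f\le\frac12\sum_{z\in\Lambda}\mu\big[(\nabla_{(z,\bar z)}f)^2\big].
\end{equation}
The set $S=\bar z-le_1+\MC$ is disjoint from $\Lambda\cup\{\bar z\}$, so $E_S$ is independent of $\nabla_{(z,\bar z)}f$. Lemma \ref{lem:long} gives a move legal for $S$, of length at most $CL$, with permutation $(z,\bar z)$. By Lemma \ref{lem:path},
\[
\mu\big[(\nabla_{(z,\bar z)}f)^2\big]=q^{-N}\mu\big[\One_{E_S}(\nabla_{(z,\bar z)}f)^2\big]\le Cq^{-N}L\sum_{b\subset z+\Z e_1+Q}w_b .
\]
A given edge appears on the right for at most $CL$ sites $z\in\Lambda$. Sum over $z$ and use \eqref{eq:extend} and \eqref{eq:ES}. \qed

\section{Relaxation time in a closed system}\label{sec:closed}

Let $d=1$ and $\Lambda=[L]$, with occupied boundary conditions and no reservoir. Fix mobile clusters $\MC_1,\dots,\MC_m$ with parameters $l_1,\dots,l_m$, and put $l=\max l_i$ and $N=\min|\MC_i|$. In this section a \emph{cluster} is a translate $x+\MC_i$ contained in $\Lambda$. Let $\Omega_k$ be the set of configurations with $k$ vacancies in which some cluster is empty. Let $\mu$ be uniform on $\Omega_k$, and $\cD f=\sum_{b\subset\Lambda}\mu[c_b(\nabla_bf)^2]$.

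\begin{hypothesis}\label{hyp}
For every $q\in(0,1)$ and all large $L$, the set $\Omega_{\lfloor qL\rfloor}$ is an ergodic component. That is, it is closed under allowed exchanges and connected by them.
\end{hypothesis}

\begin{thm}\label{thm:closed}
Assume Hypothesis \ref{hyp}. Let $q\in(0,1)$ and $k=\lfloor qL\rfloor$. For $L$ large enough and all $f:\Omega_k\to\R$,
\[
\var f\le Cq^{-N}L^2\,\cD f .
\]
\end{thm}

\begin{rem}\label{rem:wall}
Closedness is Hypothesis 5.5 of \cite{S}, and connectedness is asserted there as Fact 5.2. No Poincar\'e inequality holds without connectedness, so Theorem \ref{thm:closed} covers every model for which \cite[Theorem 5.6]{S} is valid.

Connectedness does have to be assumed, because a cluster can be stuck at a wall. Let $\{y,y+1\}$ have rate $1$ if one of $y-2$, $y+2$, $y+3$ is empty, and rate $0$ otherwise. On $\Z$, a pair of vacancies can make the jumps $\{1,2\}\leftrightarrow\{0,2\}\leftrightarrow\{0,3\}\leftrightarrow\{1,3\}$, and it can unblock a distant edge by approaching it. So $\{0,1\}$, $\{0,2\}$ and $\{0,3\}$ are mobile clusters. Every jump leaves two vacancies at distance at most $3$, so $\Omega_k$ is closed. Yet for small $q$, a configuration in $\Lambda$ with vacancies at $1$ and $2$, and all other vacancies isolated, belongs to $\Omega_k$ and is blocked.
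\end{rem}

\subsection{Proof}

We first show that any cluster can exchange any two other sites. Call $x+\MC_i$ \emph{inner} if $x+[-l_i,l_i]\subset\Lambda$.

\begin{claim}\label{claim:wall}
For large $L$, every cluster $S$ has a legal move $M$ inside $\Lambda$, of length at most $C$, such that $\sigma_M(S)$ contains an inner cluster.
\end{claim}

\begin{proof}
It suffices to treat the clusters $S\subset[2l]$, the right wall being analogous. There are finitely many of them, and a move that works for one $L$ works for all larger $L$. So we only have to find, for each such $S$, a move that works for some $L$. We use induction on $|S|$.

Take $q$ small and $L$ large. Consider a configuration in $\Omega_k$ whose vacancies are $S$ together with sites of $[L/2,L]$ at mutual distances greater than $2l+R+1$. By connectedness, some sequence of allowed jumps empties the site $a=\lfloor L/4\rfloor$. Stop the first time this happens. Until then the isolated vacancies neither move nor help the others, so the jumps form a move $M$ legal for $S$, with $a\in\sigma_M(S)\subset[a]$.

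By closedness, the final configuration has an empty cluster $S'$. It contains no isolated vacancy, so $S'\subset\sigma_M(S)$. If $S'$ is inner we are done. Otherwise $S'\subset[2l]$ misses $a$. Then $|S'|<|S|$, and we continue with the move that the induction provides for $S'$.
\end{proof}

\begin{claim}\label{claim:swap}
For large $L$, every cluster $S$ and all distinct $y,z\in\Lambda\setminus S$, there is a move inside $\Lambda$, legal for $S$, that has permutation $(y,z)$ and uses each edge at most $C$ times.
\end{claim}

\begin{proof}
By Claim \ref{claim:wall} and Observation \ref{obs:conj}, we may assume that $S=x+\MC_i$ is inner. Suppose first that $y,z\ge4l_i$, and translate the cluster to the left until $x=l_i+1$. A reduced move on $\Z$ preserves the order of the sites outside the cluster. Hence $y$ and $z$ are displaced by at most $|S|<2l_i$, to sites $y',z'\ge2l_i+1$. Lemma \ref{lem:long} transposes $2l_i+1$ with any site of $\Lambda$ to its right, and $(y',z')$ is a product of at most three such transpositions. Observation \ref{obs:conj} now gives $(y,z)$.

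The case $y,z\le L+1-4l_i$ is the mirror image. In general, choose $v\notin S\cup\{y,z\}$ with $4l_i\le v\le L+1-4l_i$, and write $(y,z)=(y,v)(z,v)(y,v)$.
\end{proof}

These moves have length at most $CL$. So if $\pi$ is a product of at most $N$ transpositions of sites outside a cluster $S$, Lemma \ref{lem:path} gives
\begin{equation}\label{eq:swap}
\mu\big[\One_{E_S}(\nabla_\pi f)^2\big]\le CL\,\cD f .
\end{equation}

Fix a cluster $S_0$ of size $N$, and subtract a constant from $f$ so that $\mu[f\mid E_{S_0}]=0$. The Poincar\'e inequality for the Bernoulli--Laplace model \cite{DS} says that, under the uniform measure $\nu$ on configurations of $n$ sites with a given number of vacancies, $\var_\nu f\le\frac1{2n}\sum_{\{y,z\}}\nu[(\nabla_{(y,z)}f)^2]$. The measure $\mu[\,\cdot\mid E_{S_0}]$ is of this form on $\Lambda\setminus S_0$. By \eqref{eq:swap},
\begin{equation}\label{eq:BL}
\mu\big[\One_{E_{S_0}}f^2\big]\le\frac{1}{2(L-N)}\sum_{\{y,z\}\subset\Lambda\setminus S_0}\mu\big[\One_{E_{S_0}}(\nabla_{(y,z)}f)^2\big]\le CL^2\,\cD f .
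\end{equation}

To remove the indicator, we bring $N$ vacancies to $S_0$. For $Y\subset\Lambda\setminus S_0$ with $|Y|=N$, let $\pi_Y$ be a product of $N$ disjoint transpositions exchanging $Y$ with $S_0$. Let $G_Y$ be the event that $Y$ is empty and that some cluster $S$ disjoint from $Y$ is empty.

On $E_S\cap E_Y$, the transpositions of $\pi_Y$ that meet $S$ exchange two vacancies. They can be omitted, and \eqref{eq:swap} applies to the others. Summing over the at most $mL$ clusters $S$ gives $\mu[\One_{G_Y}(\nabla_{\pi_Y}f)^2]\le CL^2\cD f$. Moreover, $\pi_Y$ maps $G_Y$ injectively into $E_{S_0}$. Together with \eqref{eq:BL}, this yields
\[
\mu\big[\One_{G_Y}f^2\big]\le2\mu\big[\One_{G_Y}(\nabla_{\pi_Y}f)^2\big]+2\mu\big[\One_{E_{S_0}}f^2\big]\le CL^2\,\cD f .
\]
There are at most $\binom LN$ sets $Y$. Every $\eta\in\Omega_k$ lies in $G_Y$ for at least $\binom{k-4l}{N}$ of them: pick an empty cluster $S$, and then any $N$ vacancies outside $S\cup S_0$. Summing over $Y$, we obtain for large $L$
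\[
\var f\le\mu[f^2]\le\binom LN\binom{k-4l}{N}^{-1}CL^2\,\cD f\le Cq^{-N}L^2\,\cD f. \tag*{\qed}
\]

\section{Diffusion coefficient}\label{sec:diffusion}

On $\Z^d$, the diffusion coefficient is the symmetric matrix given by \cite[II.2.2]{Spohn}
\begin{equation}\label{eq:D}
u\cdot Du=\frac1{2q(1-q)}\inf_f\sum_{\alpha=1}^d\mu\Big[c_{\{0,e_\alpha\}}\Big(u\cdot e_\alpha\,(\eta(0)-\eta(e_\alpha))+\sum_x\nabla_{(0,e_\alpha)}\tau_xf\Big)^2\Big],
\end{equation}
where $f$ ranges over local functions.

\begin{thm}\label{thm:D}
If the model has a mobile cluster of size $N$, then $u\cdot Du\ge C^{-1}q^{N-1}\|u\|^2$ for all $q\in(0,1)$ and $u\in\R^d$. In particular, $D$ is positive definite.
\end{thm}

\subsection{Proof}

Fix a local $f$, and let $\cE$ be the sum over $\alpha$ in \eqref{eq:D}. For a large box $B$, set
\[
F(\eta)=\sum_{x\in B}\big((u\cdot x)\,\eta(x)+\tau_xf(\eta)\big).
\]
If $B$ is large enough, then for each edge $b\subset Q$, translation invariance identifies $\mu[c_b(\nabla_bF)^2]$ with one of the $d$ terms of $\cE$. Fix a unit vector $e$, and let $T$ be the length of $\Tr_e$. By Lemma \ref{lem:path},
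\begin{equation}\label{eq:second}
\mu\big[(\nabla_{\sigma_e}F)^2\mid E_\MC\big]\le q^{-N}T^2\cE .
\end{equation}

The first moment can be computed exactly, because $\sigma_e$ maps $\mu[\,\cdot\mid E_\MC]$ to $\mu[\,\cdot\mid E_{\MC+e}]$. With $h(x)=\mu[\tau_xf\mid E_\MC]$,
\[
\begin{aligned}
\mu\big[\nabla_{\sigma_e}F\mid E_\MC\big]&=\mu[F\mid E_{\MC+e}]-\mu[F\mid E_\MC]\\
&=-(1-q)N\,u\cdot e+\sum_{x\in B}\big(h(x-e)-h(x)\big).
\end{aligned}
\]
Since $h=\mu[f]$ outside a finite set, the last sum vanishes for large $B$.

Finally, $\nabla_{\sigma_e}F=0$ unless $Q$ contains a particle, which has conditional probability at most $|Q|(1-q)$. Cauchy--Schwarz and \eqref{eq:second} give
\[
(1-q)^2N^2(u\cdot e)^2\le|Q|(1-q)\,q^{-N}T^2\cE .
\]
Taking the infimum over $f$,
\[
u\cdot Du\ge\frac{N^2}{2|Q|T^2}\,q^{N-1}(u\cdot e)^2 .
\]
Choose $e$ with $(u\cdot e)^2\ge\|u\|^2/d$. \qed

\begin{rem}
The proof uses only a nonempty set of vacancies that can be translated in the direction $e$. In Example \ref{ex:BT} we may take $\{0,e\}$, which gives $u\cdot Du\ge C^{-1}q\|u\|^2$ in every dimension. This is the right order, since $f=0$ gives $u\cdot Du\le2q\|u\|^2$.
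\end{rem}

\section{Self-diffusion in $d\ge2$}\label{sec:self}

Let $\mu_0=\mu[\,\cdot\mid\eta(0)=1]$. The self-diffusion coefficient of a tracer particle is the symmetric matrix given by \cite{Spohn90}, \cite[II.6.2]{Spohn}
\begin{equation}\label{eq:Ds}
\begin{aligned}
u\cdot D_su=\frac12\inf_f\mu_0\Big[&\sum_{b\not\ni0}c_b(\nabla_bf)^2\\
&+\sum_{b=\{0,y\}}c_b\,(1-\eta(y))\big(u\cdot y+f(\tau_{-y}b\eta)-f(\eta)\big)^2\Big],
\end{aligned}
\end{equation}
again with $f$ local.

\begin{thm}\label{thm:Ds}
If $d\ge2$ and the model has a mobile cluster of size $N$, then $u\cdot D_su\ge C^{-1}q^N\|u\|^2$ for all $q\in(0,1)$ and $u\in\R^d$. In particular, $D_s$ is positive definite.
\end{thm}

\subsection{Proof}

Fix a local $f$, and let $\cE$ be the expectation in \eqref{eq:Ds}. Put $\delta=T\sqrt{q^{-N}\cE}$, where $T$ is the largest length of the moves $\Tr_e$. For $z\notin\MC$ define
\[
g(z)=\mu_0[f\mid E_{\MC-z}].
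\]
This is the mean of $f$, seen from a tracer at $z$, when $\MC$ is empty.

\begin{claim}\label{claim:tracer}
For every unit vector $e$ and every $z\notin\MC$,
\begin{equation}\label{eq:tracer}
\big|u\cdot(\sigma_ez-z)+g(\sigma_ez-e)-g(z)\big|\le\delta .
\end{equation}
\end{claim}

\begin{proof}
Sample $\eta$ from $\mu$ conditioned on $E_\MC$ and on $\eta(z)=1$, and run $\Tr_e=(b_1,b_2,\dots)$. The position $z_t=\sigma_tz$ is deterministic. The configuration seen from it, $\zeta_t=\tau_{-z_t}\sigma_t\eta$, has law $\mu_0[\,\cdot\mid E_{\sigma_t(\MC)-z_t}]$, whose density with respect to $\mu_0$ is at most $q^{-N}$.

Let $X_t=u\cdot z_t+f(\zeta_t)$. The move is reduced, so the allowed edge $b_{t+1}$ either avoids $z_t$ or joins $z_t$ to a vacancy. In both cases $(X_{t+1}-X_t)^2$ is at most the term of \eqref{eq:Ds} indexed by the edge $b_{t+1}-z_t$, evaluated at $\zeta_t$. Thus each increment of $X$ has second moment at most $q^{-N}\cE$, and the mean of $X$ changes by at most $\delta$ during the move. This mean starts at $u\cdot z+g(z)$ and ends at $u\cdot\sigma_ez+g(\sigma_ez-e)$.
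\end{proof}

If $z\notin Q$, then $\sigma_ez=z$ for every $e$, so \eqref{eq:tracer} says that $g(z)$ is within $\delta$ of the value of $g$ at each neighbor of $z$. Since $d\ge2$, the shell $H=[-l-2,l+2]^d\setminus Q$ is connected. Therefore any two values of $g$ on $H$ differ by at most $|H|\delta$.

Now fix $e$, let $B=[-l-1,l+1]^d$, and sum the quantity inside the absolute value in \eqref{eq:tracer} over $z\in B\setminus\MC$. The permutation $\sigma_e$ maps $B\setminus\MC$ onto $B\setminus(\MC+e)$. The displacements $\sigma_ez-z$ therefore add up to $-Ne$, and the values of $g$ cancel except on two faces:
\[
\Big|-N\,u\cdot e+\sum_{z\in(B-e)\setminus B}g(z)-\sum_{z\in B\setminus(B-e)}g(z)\Big|\le|B|\,\delta .
\]
The two faces have the same size and lie in $H$, so the two sums differ by at most $C\delta$. Hence $|u\cdot e|\le C\delta$, that is, $\cE\ge C^{-1}q^N(u\cdot e)^2$. Choose $e$ with $(u\cdot e)^2\ge\|u\|^2/d$ and take the infimum over $f$. \qed

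\section{Questions}

\begin{itemize}
\item Let $n$ be the least number of vacancies that can travel arbitrarily far in the direction $e$ without help. Is $e\cdot De$ always of order $q^{n-1}$ as $q\to0$, as it is in Example \ref{ex:BT}?
\item Can $q^{-N}$ be replaced by $q^{-(N-1)}$ in Theorems \ref{thm:reservoir} and \ref{thm:closed}?
\item The final averaging in Section \ref{sec:closed} needs a cluster to be present in every configuration. What replaces it when a cluster must first be assembled from distant vacancies? This is the obstacle to the extension to all noncooperative models proposed in \cite{S}.
\end{itemize}

\end{document}
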